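# Thermometry of expanding quasicondensates from three-point density correlations with unknown imaging resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the three-point density correlation function of a thermal one-dimensional (1D) quasicondensate after free expansion. Its Fourier transform is obtained in closed form, for all wave numbers and to all orders in the phase fluctuations. Thermometry based on the averaged two-point function requires the transfer function of the imaging system, because a change of optics can imitate a change of temperature. We prove that the three-point function removes this ambiguity. For a long cloud, images at a single expansion time determine the temperature per atom for any unknown transfer function and any unknown density profile. For a known profile the inversion is stable. Its statistical error for $M$ images of a cloud of length $L$ then falls as $(ML)^{-1/2}$, as it does with calibrated optics.

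---

In a weakly interacting 1D Bose gas, repulsion suppresses density fluctuations at temperatures where the phase still fluctuates strongly [1]. Such a quasicondensate has almost no thermal wings from which a temperature could be read. Its phase fluctuations, however, turn into density ripples after release from the trap [2], and these ripples have become a standard thermometer.

Imambekov et al. derived the two-point correlation function of the ripples [3]. Manz et al. measured it and obtained temperatures from its peak height, using a calculated point spread function (PSF) [4]. Later work fits the full power spectrum together with the width of a Gaussian PSF [5,6], a procedure reported to overestimate the temperature of simulated data by about 10% [6]. Neural networks need fewer images, but they are trained on a simulation of the imaging process [6]. Weak ripples can also be inverted for the phase profile [7], and the optics can be calibrated on a separate ideal gas [8]. In each case the inferred temperature relies on knowledge of the optical response. Third moments of the density have been measured in the trap [9]. We are not aware of a calculation of the three-point function of the ripples.

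In this Letter we calculate that function exactly and show that it gives the temperature without any model or calibration of the PSF. Normalized third-order spectra have long been known to be invariant under linear filtering [11]. They are used for blind deconvolution [12] and to separate galaxy bias from the amplitude of cosmological fluctuations [13]. What is new here is their closed form for the expanding gas, and a proof that they fix the temperature however strong the ripples are. Our results are analytical and hold within the model on which the usual ripple spectrum is based.

In this model [3,5] the trapped gas is a classical field $\psi(x)=\sqrt{n(x)}\,e^{i\theta(x)}$. The phase has independent Gaussian increments of variance $\kappa(x)\,dx$, where
$$
\kappa=\frac{\Theta}{n}=\frac{2}{\lambda_T},\qquad \Theta=\frac{mk_BT}{\hbar^2},
$$
$m$ is the atomic mass and $\lambda_T$ the coherence length. Density fluctuations in the trap, quantum phase fluctuations and interactions during the expansion are neglected. We write $n(x)=\nu(x/L)$, where $\nu$ is bounded, continuous and positive inside the unit interval and zero outside. The atom number is $N=\int n\,dx$.

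Expansion for a time $t$ multiplies each Fourier component $\hat\psi(k)$ by $e^{-i\tau k^2/2}$, with $\tau=\hbar t/m$. The Fourier transform of the expanded density is therefore $\rho_q=\int\frac{dk}{2\pi}\hat\psi^*(k-\frac q2)\hat\psi(k+\frac q2)e^{-i\tau qk}$. In position space this reads [3,5]
$$
\rho_q=\int dx\,e^{-iqx}\sqrt{n(x_+)n(x_-)}\;e^{-i[\theta(x_+)-\theta(x_-)]},\qquad x_\pm=x\pm\frac{\tau q}{2}. \tag{1}
$$
Each wave number $q_i$ thus probes the phase increment across an interval of length $\tau|q_i|$. The average of a product of such phase factors is
$$
\exp\Big[-\frac12\int dy\,\kappa(y)\,Q(y)^2\Big], \tag{2}
$$
where $Q(y)$ is the sum of $\operatorname{sgn}q_i$ over the intervals that contain $y$. Equations (1) and (2) give every joint cumulant $K(q_1,\dots,q_l)$ of the $\rho_{q_i}$ exactly, for a cloud of any size.

Groups of intervals that do not overlap are statistically independent. In a cumulant, the relative positions of the intervals therefore range over a bounded set that does not depend on $L$. Put one interval at $L\xi$. The integrand is bounded, and for $L\to\infty$ it tends to that of a uniform gas of density $\nu(\xi)$. Dominated convergence gives the power spectrum and the bispectrum of a long cloud,
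$$
\begin{aligned}
S(q)&\equiv K(q,-q)=\int dx\,n^2P_2(q;\Theta/n),\\
B(p,q)&\equiv K(p,q,-r)=\int dx\,n^3P_3(p,q;\Theta/n),
\end{aligned}\tag{3}
$$
with $r=p+q$. The corrections are $o(L)$, locally uniformly in the wave numbers. Here $P_2$ and $P_3$ are the cumulants per unit length at unit density and constant $\kappa$.

For two intervals of length $\tau q>0$ at distance $x$, Eq. (2) gives the connected part $e^{-\kappa\min(|x|,\tau q)}-e^{-\kappa\tau q}$. Its Fourier transform is the known spectrum [3,5],
$$
P_2=\frac{2\kappa}{\kappa^2+q^2}\Big[1-e^{-\kappa\tau q}\Big(\cos\tau q^2+\frac{\kappa}{q}\sin\tau q^2\Big)\Big]. \tag{4}
$$
The same second-order problem arises in optical diffraction by a Brownian phase screen [10]. With $z=\kappa\tau q$, the term subtracted in the bracket is at most $(1+z)e^{-z}<1$ in modulus, so $S(q)>0$.

To obtain $P_3$ we take $0<p<q$ and set $a=\tau p$, $b=\tau q$, $c=\tau r$. The case $p=q$ follows by continuity. We place the three intervals at $[u,u+a]$, $[v,v+b]$ and $[0,c]$, with signs $+,+,-$. Their pairwise overlaps are trapezoidal functions:

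- $o_{13}(u)$ has slopes $1,0,-1$ between the successive points $-a,0,b,c$;
- $o_{23}(v)$ has these slopes between $-b,0,a,c$;
- $o_{12}(u-v)$ has these slopes between $-a,0,b-a,b$.

Each vanishes outside its outermost points. The average (2), multiplied by the Fourier factors of Eq. (1), is $e^\Lambda$ with
$$
\Lambda=-\kappa\ell+i\varphi,\qquad \ell=c+o_{12}-o_{13}-o_{23},\qquad \varphi=\tau pq-pu-qv. \tag{5}
$$
We insert a factor $e^{-\epsilon(|u|+|v|)}$ and integrate over the $(u,v)$ plane. The disconnected parts of the cumulant consist of a constant and of compactly supported functions of only one of $u$, $v$ and $u-v$. Their integrals are $O(\epsilon)$ because $p,q,r\neq0$. Hence $P_3$ is the limit $\epsilon\to0$ of the regularized integral of $e^\Lambda$.

The twelve lines on which an overlap changes slope cut the plane into convex cells, and the exponent is affine on each cell. By Green's theorem, the integral of such an exponential over a cell is a sum over its corners, which is the planar case of Brion's formula [14]. A corner with outgoing edge vectors $\mathbf e,\mathbf e'$ contributes $e^\Lambda|\mathbf e\wedge\mathbf e'|/(dd')$, where $d,d'$ are the derivatives of $\Lambda$ along these vectors. Our edges point along $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$, so $|\mathbf e\wedge\mathbf e'|=1$. At $\epsilon=0$ the derivatives along $(1,0)$, $(0,1)$ and $(1,1)$ are, respectively,
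$$
\begin{aligned}
U_j&=j\kappa-ip, & j&=o_{13}'-o_{12}',\\
V_j&=j\kappa-iq, & j&=o_{23}'+o_{12}',\\
W_j&=j\kappa-ir, & j&=o_{13}'+o_{23}'.
\end{aligned}\tag{6}
$$
None of them vanishes, so the limit $\epsilon\to0$ can be taken term by term.

The lines meet in 10 triple and 18 double vertices, which accounts for all 48 pairs of nonparallel lines. The reflection $(u,v)\to(b-u,a-v)$ pairs the vertices and conjugates their contributions. Writing the sum of $1/(dd')$ around a vertex as $\kappa^2R$, we arrive at
$$
\boxed{\;P_3(p,q;\kappa)=2\kappa^2\,\mathrm{Re}\sum_{\alpha=1}^{14}R_\alpha\,e^{-\kappa\ell_\alpha+i\varphi_\alpha}\;} \tag{7}
$$
with the entries of Table I, in which
$$
F(U,V)=\frac{U^2+V^2+(U+V)^2-6\kappa^2}{(U^2-\kappa^2)(V^2-\kappa^2)[(U+V)^2-\kappa^2]}.
$$

**Table I.** The terms of Eq. (7), one for each mirror pair of vertices.

| $\alpha$ | $(u,v)$ | $\ell$ | $\varphi/\tau$ | $R$ |
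|---|---|---|---|---|
| 1 | $(0,a)$ | $0$ | $0$ | $F(U_0,V_0)$ |
| 2 | $(-a,-b)$ | $2a+b$ | $p^2+pq+q^2$ | $F(U_1,V_0)$ |
| 3 | $(0,0)$ | $a$ | $pq$ | $2/(U_0V_1W_0W_2)$ |
| 4 | $(0,-b)$ | $b$ | $qr$ | $-2/(U_0U_2V_0W_1)$ |
| 5 | $(-a,0)$ | $a$ | $pr$ | $-2/(U_0V_0V_2W_1)$ |
| 6 | $(b,-b)$ | $b$ | $q^2$ | $-1/(U_0U_{-1}V_0V_1)$ |
| 7 | $(-a,a)$ | $a$ | $p^2$ | $-1/(U_0U_1V_0V_{-1})$ |
| 8 | $(-a,c)$ | $c$ | $p^2-q^2$ | $1/(U_0U_1V_{-1}V_0)$ |
| 9 | $(-a,-a)$ | $3a$ | $p^2+2pq$ | $1/(V_1V_2W_1W_2)$ |
| 10 | $(-a,-c)$ | $c$ | $r^2$ | $-1/(V_0V_{-1}W_0W_1)$ |
| 11 | $(0,a-b)$ | $b$ | $q^2$ | $-1/(V_0V_1W_2W_1)$ |
| 12 | $(-c,-b)$ | $c$ | $r^2$ | $-1/(U_0U_{-1}W_0W_1)$ |
| 13 | $(-b,-b)$ | $2a+b$ | $q^2+2pq$ | $1/(U_{-1}U_0W_0W_1)$ |
| 14 | $(b-a,0)$ | $a$ | $p^2$ | $-1/(U_0U_1W_1W_0)$ |

At a double vertex the four corners add up to $(X_+^{-1}-X_-^{-1})(Y_+^{-1}-Y_-^{-1})$. Here $X_-,X_+$ and $Y_-,Y_+$ are the derivatives along the two lines before and after the crossing, and rows 6–14 list them in this order. At the triple vertices 1–5 the outgoing derivatives, taken counterclockwise from $(1,0)$, are
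$$
\begin{aligned}
1:&\quad U_{-1},\ W_{-1},\ V_{-1},\ -U_1,\ -W_1,\ -V_1;\\
2:&\quad U_2,\ W_2,\ V_1,\ -U_0,\ -W_0,\ -V_{-1};\\
3:&\quad U_0,\ W_0,\ V_1,\ -U_0,\ -W_2,\ -V_1;\\
4:&\quad U_0,\ W_1,\ V_0,\ -U_2,\ -W_1,\ -V_0;\\
5:&\quad U_0,\ W_1,\ V_0,\ -U_0,\ -W_1,\ -V_2.
\end{aligned}
$$
Adding the reciprocal products of cyclic neighbors and using $U_i+V_j=W_{i+j}$ gives rows 1–5.

Equation (7) connects two simple regimes. At long times only the first row survives, and it is the bispectrum of a chaotic field with coherence length $\lambda_T$. The other rows describe near-field diffraction. For weak ripples ($\kappa\to0$) and $p=q$, with $s=\tau q^2$, the sum becomes
$$
P_3\simeq\frac{\kappa^2}{q^4}\,(5-4\cos s-4\cos2s+4\cos3s-\cos4s)=\frac{32\kappa^2}{q^4}\sin^4\frac s2\,\sin^2s, \tag{8}
$$
which is also what one finds by expanding Eq. (1) to second order in $\theta$. This is second-harmonic generation by the expansion itself. The harmonic grows with the true amplitude of the fundamental, so it provides a reference that the optics cannot change.

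We now include the imaging system. We assume only that it is linear and shift invariant, so that the recorded Fourier components are
$$
y_q=H(q)\rho_q+\eta_q .
$$
The transfer function $H$ is unknown. It may be complex and may include gain, defocus and aberrations. The detector noise $\eta$ is independent of the atoms. Cumulants of independent variables add, so those of $\eta$ can be measured on empty images and subtracted, as was done for the variance in Ref. [4].

The measured power spectrum is then $|H|^2S$. For any other temperature $T'$, the transfer function $H\sqrt{S_T/S_{T'}}$ produces exactly the same spectrum, and it differs from $H$ by a smooth positive factor. On a band that excludes $q=0$, the position-averaged two-point function therefore says nothing about $T$ unless $H$ is constrained. The measured bispectrum is $H(p)H(q)H^*(r)B$. Wherever these three factors are nonzero, they cancel from the bicoherence
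$$
\beta(p,q)=\frac{|B(p,q)|^2}{S(p)S(q)S(r)}. \tag{9}
$$
The cancellation is exact for a cloud of any size.

For weak ripples, $\beta$ gives the temperature directly. Since $n^2\kappa=\Theta n$ and $n^3\kappa^2=\Theta^2n$, the profile enters Eq. (3) only through $N$ in this limit. Equations (4) and (8) give, for $0<s<\pi/2$,
$$
k_BT\simeq\frac{\hbar^2Nq^2}{16\,m\,\sin^4(s/2)\tan^2s}\;\beta(q,q). \tag{10}
$$
Outside this limit $\beta$ need not be monotonic in $T$, but the following statement holds at all temperatures within the model. *Fix the ratio $p/q\in(0,1]$ and let $q$ run through any open interval $J$ of positive wave numbers. Two long clouds, described by Eq. (3) with the same $\tau$, that have the same $\beta$ on $J$ have the same $T/N$, whatever their density profiles.*

To prove this, we write the real part in Eq. (7) as the half sum of each term and its mirror image, and continue to complex $q$ with $|\arg q|<\pi/4$. Each factor in Eq. (6), and its mirror image, then has modulus at least a constant times $|j|\kappa+|q|$. Consequently $|R_\alpha|\le C|q|^{-4}$ uniformly in $\kappa$, where $C$ denotes a constant. In rows 1 and 2 this follows because the factor $V_1V_{-1}$ in the denominator bounds the numerator. Moreover $|e^{-\kappa\ell_\alpha}|\le1$. Together with Eq. (4) this gives
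$$
|P_2|\le C\kappa\,|q|^{-2},\qquad |P_3|\le C\kappa^2|q|^{-4}. \tag{11}
$$
These bounds hold on compact subsets of the sector, and also on the whole positive real axis, where the trigonometric factors are bounded.

The integrands in Eq. (3) are thus dominated by multiples of $n(x)$, even at the edges of the cloud where $\kappa$ diverges. It follows that $S$ and $B$ are analytic in the sector. Since $B$ is real and $S$ is positive for $q>0$, $\beta$ is real analytic there, and its values on $J$ fix it for all $q>0$.

For $q\to\infty$ every term with $\ell_\alpha>0$ dies out. Dominated convergence gives
$$
S(q)\simeq\frac{2\Theta N}{q^2},\qquad B\simeq2\Theta^2N\,\frac{p^2+q^2+r^2}{p^2q^2r^2}.
$$
For $r=p+q$ one has $(p^2+q^2+r^2)^2=4(p^2q^2+q^2r^2+r^2p^2)$, and hence
$$
\beta\simeq\frac{2\Theta}{N}\Big(\frac1{p^2}+\frac1{q^2}+\frac1{r^2}\Big). \tag{12}
$$
The profile has dropped out, so $\beta$ determines $\Theta/N$. This proves the statement. Large wave numbers enter only as a property of the formulas and need not be resolved by the optics.

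Analytic continuation proves uniqueness, but it does not control the effect of measurement errors. We obtain such control when the profile is known, as in Refs. [4–6], and $\Theta$ lies in a compact interval of positive values. The bounds (11) remain valid after applying $\kappa\partial_\kappa$, which only produces bounded factors such as $j\kappa/U_j$ and replaces $e^{-\kappa\ell}$ by $-\kappa\ell e^{-\kappa\ell}$. Hence $\partial_\Theta\beta$ is also analytic in $q$, and Eq. (12) may be differentiated with respect to $\Theta$. Consider
$$
D(q;\Theta,\Theta')=N\,\frac{\beta(q;\Theta)-\beta(q;\Theta')}{\Theta-\Theta'},
$$
extended to $\Theta=\Theta'$ by the derivative. For each pair $(\Theta,\Theta')$ this function is analytic in $q$, and $q^2D$ has a nonzero limit at infinity. It is therefore nonzero at some $q\in J$. By continuity, the same $q$ serves a neighborhood of the pair. Finitely many neighborhoods cover all pairs, so there are wave numbers $q_1,\dots,q_f\in J$ and a constant $\gamma>0$ such that
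$$
N\max_i|\beta(q_i;\Theta)-\beta(q_i;\Theta')|\ \ge\ \gamma\,|\Theta-\Theta'|. \tag{13}
$$

The same inequality, with $\gamma/2$, holds for the exact cumulants of every sufficiently long finite cloud. Indeed, $\Theta$ enters these only through factors $e^{-\Theta E}$ with $E\ge0$, whose first two derivatives are bounded independently of $E$. The convergence in Eq. (3) is therefore uniform in $\Theta$, together with the first derivative. Sample cumulants of $M$ independent images converge as $M^{-1/2}$. By Eq. (13), so does the temperature obtained by fitting these finitely many values of $\beta$. No systematic error from the PSF or from the finite length remains.

Atomic shot noise does not affect the uniqueness argument. If the atoms are counted as a Poisson process with the expanded density as its intensity, then $S\to S+N$ and $B\to B+S(p)+S(q)+S(r)+N$. Analyticity is preserved, and the right-hand side of Eq. (12) only acquires the additional constant $1/N$.

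To find how the statistical error depends on the size of the cloud, we return to the classical field. We assume that $\ln\nu$ is concave, which covers boxes and Thomas–Fermi profiles in convex traps. We also assume white detector noise with finite sixth moment, and that $|H|$ is bounded away from zero on the bands used. The image is sampled at multiples of a wave number $\Delta\propto1/L$. The cumulants then satisfy
$$
|K(q_1,\dots,q_l)|\le\frac{CL}{1+|h|},\qquad h=\frac1\Delta\sum_iq_i . \tag{14}
$$
To see this, shift all intervals together by $x$. The square roots in Eq. (1) are log-concave in $x$. So is each average (2), because $1/n$ is convex. Every term of the cumulant is thus a bounded unimodal function of $x$, supported on a length at most $L$. Its Fourier transform is at most $C\min(L,1/|\sum_iq_i|)$, and integration over the bounded set of relative positions gives Eq. (14). The noise cumulants obey the same bound.

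Now choose a point $(p,q)$ at which $\partial_\Theta\beta\neq0$, and hence $B\ne0$. Such points exist by the argument above. We average the measured $\ln\beta$ over the grid points in a small fixed neighborhood, whose number is of order $L^2$. We then solve for $\Theta$ near the estimate supplied by Eq. (13). The slope of the average with respect to $\Theta$ stays away from zero as $L$ grows.

For $M\to\infty$, the variance of the average is $1/M$ times the single-image variance of its linearization in the sample moments. The cubic part of this linearization is a sum of products $\delta\rho_p\delta\rho_q\delta\rho_r^*$, where $\delta\rho_q=\rho_q-\langle\rho_q\rangle$, with coefficients $O(L^{-3})$. Its variance is a sum over four wave numbers and over partitions of six factors into cumulants of order at least two. The partition into the two original triples is excluded. By Eq. (14), partitions with one, two and three blocks contribute at most constants times
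$$
L^4\cdot L,\qquad L^3\cdot L^2\sum_h\frac1{(1+|h|)^2},\qquad L^2\cdot L^3\sum_{h,h'}\frac1{(1+|h|)(1+|h'|)(1+|h+h'|)} .
$$
In the last two cases the indices $h$ and $h'$ of the blocks replace one and two of the four free wave numbers. Both series converge, so the cubic part has variance $O(L^{-6}L^5)=O(1/L)$. The quadratic and linear parts have coefficients $O(L^{-2})$ per wave number, and the same counting gives variances $O(L^{-4}L^3)$. The empty images contribute at the same order. The asymptotic standard error is therefore
$$
\frac{\delta T}{T}=O\big((ML)^{-1/2}\big), \tag{15}
$$
although $H$ is free at every sampled wave number.

The prefactor can be large. For the single triangle $p=q$ and no detector noise, the pairings dominate and give $\operatorname{Var}\operatorname{Re}(\delta\rho_q^2\delta\rho_{2q}^*)\simeq S(q)^2S(2q)$. Thus $\delta\beta/\beta\simeq2/\sqrt{M\beta}$. With $N=3500$, $t=10$ ms and $T=100$ nK, values typical of Ref. [4], Eq. (10) at $s=1$ gives $\beta\approx0.08$. The error from this one triangle is then about 40% for 300 images. This is only an estimate, since such a cloud is neither very long nor weakly rippled. We do not claim to need fewer images than a calibrated method; the gain is that the error has no floor set by the optics. Once $T$ is known, the measured spectrum also yields $|H|$, which can be used in the faster two-point analysis.

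In summary, we have obtained the three-point density correlations of an expanding quasicondensate in closed form. Together with the two-point function and the atom number, they determine the temperature from one expansion time, with no assumption on the shape of the PSF. The method does require linear imaging, since a nonlinear response would generate a bispectrum of its own. The constant in Eq. (13) is not explicit, and for an unknown profile we have proved uniqueness only. The cancellation in Eq. (9) does not depend on the model of the gas, so it also applies to descriptions that include density fluctuations in the trap or strong interactions, for which $\beta$ remains to be calculated.

---

[1] D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **85**, 3745 (2000).

[2] S. Dettmer et al., Phys. Rev. Lett. **87**, 160406 (2001).

[3] A. Imambekov et al., Phys. Rev. A **80**, 033604 (2009).

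[4] S. Manz et al., Phys. Rev. A **81**, 031610(R) (2010).

[5] M. Schemmer, A. Johnson, and I. Bouchoule, Phys. Rev. A **98**, 043604 (2018). Our Eq. (4) is their Eq. (B3), which corrects the expression in Ref. [3].

[6] F. Møller et al., Phys. Rev. A **104**, 043305 (2021).

[7] T. Murtadho et al., arXiv:2408.03736.

[8] C.-L. Hung et al., New J. Phys. **13**, 075019 (2011).

[9] J. Armijo, T. Jacqmin, K. V. Kheruntsyan, and I. Bouchoule, Phys. Rev. Lett. **105**, 230402 (2010).

[10] M. V. Berry, J. Phys. A **12**, 781 (1979).

[11] D. R. Brillinger, Ann. Math. Stat. **36**, 1351 (1965).

[12] K. S. Lii and M. Rosenblatt, Ann. Stat. **10**, 1195 (1982).

[13] J. N. Fry, Phys. Rev. Lett. **73**, 215 (1994).

[14] M. Brion, Ann. Sci. Éc. Norm. Supér. **21**, 653 (1988).
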